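\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\Dmod}{\mathfrak{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}
\newcommand{\Ran}{\mathsf{Ran}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\ch}{\mathsf{ch}}
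\newcommand{\ev}{\mathsf{ev}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\coeff}{\mathsf{coeff}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\indep}{\mathsf{indep}}
\newcommand{\Wh}{\mathcal{W}h}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{On the extended Whittaker coefficient for $GL_n$ and $PGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete curve over an algebraically closed field of characteristic zero, and let $G$ be $GL_n$ or $PGL_n$. Beraldo proved that the extended Whittaker coefficient functor is fully faithful on $\Dmod(\Bun_G)$. We give a short proof of this theorem, in its general form for unital categories over the Ran space. We replace the coefficient functor with the constant term along $[N,N]$, and we study the latter using an explicit map from $\PP^\infty$ to the group of rational maps into $GL_r$. The geometric input comes down to the fact that $r-1$ homogeneous linear equations in $r$ unknowns have a nonzero solution.
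\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and $X$ a smooth complete connected curve over $k$ with function field $K$. Throughout, $G$ is $GL_n$ or $PGL_n$. We write $B = T \ltimes N$ for the upper triangular Borel subgroup and $Q \supseteq B$ for the parabolic of type $(n-1,1)$.

Gaitsgory conjectured that taking all Whittaker coefficients of a $\Dmod$-module on $\Bun_G$, the degenerate ones included, is a fully faithful operation for any reductive group \cite[Conjecture 8.2.9]{Outline}. For the groups above, this is the main theorem of Beraldo's paper \cite{Be1}. Our purpose is to give a simpler proof of that theorem. Sections \ref{ssec:functions} and \ref{ssec:trick} describe the idea informally.

\ssec{The function theoretic picture} \label{ssec:functions}

\sssec{}

Suppose for a moment that $X$ is defined over a finite field. The Whittaker coefficients of an automorphic function are then the Fourier coefficients of a single function, its constant term along $[N,N]$. This constant term can be computed one column at a time. At each step we have a vector group $V = \GG_a^r$, a hyperplane $W \subset V$ and a function $f$ invariant under $GL_r(K) \ltimes V(K)$, and we integrate $f$ over $W(\mathbb{A})/W(K)$.

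\sssec{}

Write $f = \sum_\xi f_\xi$ for the Fourier expansion along $V$. The integral retains the terms with $\xi|_W = 0$. One may try to recover $f$ by summing over all the translates $gW$, with $g \in GL_r(K)$. Each nonzero $\xi$ is then counted once, but $\xi = 0$ is counted infinitely often. For functions, one just treats $f_0$ separately. For $\Dmod$-modules this is not enough, since one must also control the morphisms between the two strata.

\ssec{The geometric trick} \label{ssec:trick}

We use a redundant family of translates, in which every $\xi$ is counted the same number of times. Identify $K^r$ with a field extension of $K$, and regard it as a vector space over $k$. Each of its nonzero elements $w$ is an invertible matrix, so we obtain hyperplanes $wW$ parametrized by an infinite projective space. For any $\xi$, zero or not, the condition $\xi|_{wW} = 0$ cuts out a linear subspace, again of infinite dimension. Such a subspace has the same homology as the whole projective space. Hence integration over the family turns the constant term of $f$ into $f \otimes H_*(\PP^\infty)$. As $\PP^\infty$ is ind-proper, integration is a left adjoint, and this is what allows us to compute morphisms.

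\ssec{What is proved in this paper}

The following two statements are Theorems 1.4.1 and 7.1.2 of \cite{Be1}. The notation is recalled in Sections \ref{sec:background} and \ref{sec:coeff}.

\begin{thm}[Main Theorem] \label{thm:Bun}
For $G = GL_n$ or $PGL_n$, the functor $\coeff_{G,\ext}: \Dmod(\Bun_G) \to \Wh(G,\ext)$ is fully faithful.
\end{thm}

\begin{thm} \label{thm:general}
Let $\CC_\Ran$ be any naive-unital category over the Ran space with a unital action of $Q(\sA)$, and let $\CC$ be its independent category. Then $\coeff_{G,\ext}: \CC^{Q(\KK)} \to \Wh_{G,\ext}[\CC]$ is fully faithful.
\end{thm}

We take the definitions from \cite{Be1}. Beyond the general formalism of group actions on categories and of generic maps, we quote two results, both of which are also inputs to \cite{Be1}. One is the Fourier transform for vector bundles of finite rank. The other is Gaitsgory's contractibility theorem, which serves only to forget equivariant structures.

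\ssec{Relation with earlier work}

\sssec{}

The proof in \cite{Be1} is an induction on $n$ that passes through the space of generic sections of a blow-up; Beraldo credits the inspiration to an argument of Gaitsgory for $GL_3$. Pullback to that space is shown to be fully faithful in three steps: a left adjoint is constructed by means of quasi-sections, it is shown to commute with direct image along an open embedding, and the two strata are glued. The inductive step also uses sheaves of categories on quotient prestacks and the Fourier transform for Tate vector bundles.

None of these tools is needed below. We keep the category $\CC$ fixed and compare morphisms between objects in it. The only geometric fact involved is Lemma \ref{lem:incidence}, about linear subspaces of a projective space.

\sssec{}

Several ideas are borrowed. Expansion along successive columns is the method of Piatetski-Shapiro \cite{PS} and Shalika \cite{Sh}. Lemmas \ref{lem:approx} and \ref{lem:Fourier} and Proposition \ref{prop:Plancherel}, which we prove in the form we need, are variants of results in Sections 4 and 6 of \cite{Be1}. The combination of properness with a computation of the homology of fibers also comes from that paper; indeed, our incidence space $Z$ is a base change of Beraldo's blow-up. The principle that the infinite dimensionality of $K$ over $k$ trivializes homological questions is due to Drinfeld, see \cite{Ga}. Finally, it is classical that the multiplicative group of a degree $r$ extension of $K$ acts simply transitively on $K^r - 0$. What we add is the reduction to $[N,N]$ and the use of this classical fact to build the family \eqref{eqn:g}, which lies in the group itself and has an ind-proper base.

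\section{Notation and background} \label{sec:background}

\ssec{Categories and group actions}

\sssec{}

Categories are cocomplete DG categories, and $\Hom$ denotes the complex of morphisms. The letter $S$ stands for an affine scheme of finite type, and $Y$ for an indscheme of ind-finite type. The tensor product of $\Dmod(Y)$ is the $!$-tensor product, with unit $\omega_Y$. For $Z \subseteq Y$ closed, we also write $\omega_Z$ for its direct image to $Y$.

\sssec{} \label{sssec:prounipotent}

We use group actions on categories as in \cite{Be2}. If a pro-unipotent group scheme $\Lambda$ over $S$ acts on a $\Dmod(S)$-linear category $\M$, then $\M^\Lambda$ is a full subcategory of $\M$. The right adjoint $\Av^\Lambda$ to its inclusion is convolution with the constant sheaf, so it commutes with base change and with equivariant functors. If $\Lambda' \to \Lambda$ is an inverse limit of smooth surjections of unipotent group schemes, then the constant sheaf pushes forward to the constant sheaf, and $\Av^{\Lambda'} \simeq \Av^\Lambda$. For an increasing union of pro-unipotent groups, the invariant category is the intersection of the invariant categories.

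\ssec{Unital categories}

\sssec{}

An $S$-point $\x$ of $\Ran$ is a nonempty finite collection of maps $S \to X$. Let $\Gamma_\x \subset X_S$ be the sum of their graphs and $\D_\x$ the disc around $\Gamma_\x$. Suppose that $\y$ is obtained from $\x$ by adding points. For an affine algebraic group $H$, we denote by
$$
H(\sK)_\x, \qquad H(\sA)_\x, \qquad H(\sO,\sA)_{\x,\y}
$$
the group indschemes over $S$ of maps to $H$ from $X_S - \Gamma_\x$, from $\D_\x - \Gamma_\x$ and from $\D_\y - \Gamma_\x$, respectively. The last one maps to both $H(\sA)_\x$ and $H(\sA)_\y$.

\sssec{} \label{sssec:unital}

Let $\CC_\Ran$ be naive-unital with a unital action of $Q(\sA)$, as in \cite[Section 3]{Be1}. Written out over test schemes, this structure provides:
\begin{itemize}
\item[(i)] for each $\x \in \Ran(S)$, a $\Dmod(S)$-linear category $\CC_\x$ with an action of $Q(\sA)_\x$;
\item[(ii)] for each enlargement $\y$ of $\x$, a $\Dmod(S)$-linear functor $\res: \CC_\y \to \CC_\x$, equivariant for $Q(\sO,\sA)_{\x,\y}$.
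\end{itemize}
These data are compatible with base change and with composition. The \emph{independent category} $\CC$ is the limit of the $\CC_\x$ along the base change functors and the functors $\res$. We call these the \emph{structure functors}.

In the main example, $\CC_\x = \Dmod(\Gr_{G,\x})$ and $\res$ is $!$-pullback along $\Gr_{G,\x} \hookrightarrow \Gr_{G,\y}$. Then $\CC = \Dmod(\Gr_G^\indep)$, where $\Gr_G^\indep$ classifies generically trivialized $G$-bundles.

\sssec{}

In \cite{Be1}, all groups are twisted by a fixed $T$-bundle $\Omega^{\check\rho}$. Choose a nonempty finite set $\Sigma \subset X$, with more than $\deg \Omega_X$ points, and a trivialization of this bundle on
$$
X^\circ := X - \Sigma = \Spec A.
$$
Any $\x$ can be enlarged functorially to $\x \cup \Sigma$, so the limit $\CC$ does not change if we use only those $\x$ that contain $\Sigma$. \emph{We do so from now on.} The twist then disappears from all the groups above.

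\sssec{} \label{sssec:generic}

Put $\CC(Y) := \CC \otimes \Dmod(Y)$, and $c_Y := c \boxtimes \omega_Y$ for $c \in \CC$. An object $b \in \CC(Y)$ is a compatible system of \emph{components} $b_\x \in \CC_\x$, indexed by the pairs $(S \to Y, \, \x \in \Ran(S))$.

Let $H(\KK)$ be the prestack of generic maps from $X$ to $H$: an $S$-point is a map defined on an open subset of $X_S$ that meets every fiber over $S$. After passing to an fppf cover of $S$ and enlarging $\x$, any such map becomes regular off $\Gamma_\x$, see \cite{Ba}. This is how $Q(\KK)$ acts on $\CC$. Namely, a map $g: Y \to Q(\KK)$ gives an autoequivalence of $\CC(Y)$, which is the action of $g \in Q(\sK)_\x \subset Q(\sA)_\x$ on those components for which $g$ is regular off $\Gamma_\x$.

\sssec{}

For $H \subseteq Q$, we say that $c \in \CC$ is \emph{$H$-stable} if $g \cdot c_Y \simeq c_Y$ for every $Y$ and every $g: Y \to H(\KK)$. Objects coming from $\CC^{H(\KK)}$ are $H$-stable. If $U \subseteq H$ is unipotent, the components of an $H$-stable object are $U(\sK)_\x$-invariant: take $Y = U(\sK)_\x$.

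\ssec{Contractibility}

We recall \cite[Theorems 1.8.2 and 4.1.6]{Ga}, stated for generic maps by means of \cite{Ba}.

\begin{thm} \label{thm:contractible}
For a connected affine algebraic group $H$, the prestack $H(\KK)$ has the homology of a point. The pullback $\Dmod(\Bun_G) \to \Dmod(\Gr_G^\indep)$ is fully faithful.
\end{thm}

\sssec{} \label{sssec:forget}

It follows that forgetting $H(\KK)$-equivariance is fully faithful. Indeed, the complex of equivariant morphisms from $c$ to $c'$ is the totalization of the complexes $\Hom(c \otimes C_*(H(\KK)^{\bullet}), c')$, and each of these is $\Hom(c,c')$.

\section{Averaging and Fourier transform}

\ssec{Strong approximation}

\sssec{}

Let $U \subseteq N$ be a subgroup defined by the vanishing of some matrix entries, and let $\phi: U \to Q$ be a homomorphism of group schemes over $X^\circ \times Y$. Through $\phi$, the group $U(\sA)_\x$ acts on $\CC_\x$ for each pair $(S \to Y, \x)$. Let
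$$
\CC(Y)^{\phi(\sA)} \subseteq \CC(Y)^{\phi(\sK)}
$$
be the full subcategories of $\CC(Y)$ whose objects have $U(\sA)_\x$-invariant, respectively $U(\sK)_\x$-invariant, components. When $\phi$ is the inclusion, we write $U$ in place of $\phi$.

For $l \geq 0$, let $\Lambda^l_\x \subset U(\sA)_\x$ consist of the matrices whose $(i,j)$ entry is a section over $\D_\x$ of $\OO((j-i)(\Sigma + l\Gamma_\x))$. These are pro-unipotent group schemes with union $U(\sA)_\x$. We call $\Lambda_\x := \Lambda_\x^0$ the \emph{lattice} of $U$.

\begin{lem} \label{lem:approx}
{\rm (a)} The structure functors preserve $U(\sA)$-invariance.

{\rm (b)} The inclusion $\CC(Y)^{\phi(\sA)} \subseteq \CC(Y)^{\phi(\sK)}$ has a right adjoint $\Av^\phi$, given on components by $\Av^{\Lambda_\x}$. In particular, $\Av^\phi$ commutes with pullback in $Y$.
\end{lem}

\begin{proof}
All the functors $\Av^{\Lambda^l_\x}$ commute with base change. To treat $\res: \CC_\y \to \CC_\x$, define $\widetilde\Lambda^l \subset U(\sO,\sA)_{\x,\y}$ using sections of the same line bundles over $\D_\y$. By restricting to the finite thickenings of $\Gamma_\y$ and $\Gamma_\x$, we see that $\widetilde\Lambda^l \to \Lambda^l_\x$ is a map of the kind considered in Section \ref{sssec:prounipotent}. Hence
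\begin{equation} \label{eqn:res}
\res \circ \Av^{\widetilde\Lambda^l} \simeq \Av^{\Lambda^l_\x} \circ \res .
\end{equation}
This proves (a).

Let $L^l := \Lambda^l_\x \cap U(\sK)_\x$, a smooth unipotent group scheme over $S$. Since $H^1(X, \OO(a\Sigma)) = 0$ for $a \geq 1$, we can remove the excess poles of an element of $\Lambda^l_\x$, one diagonal at a time, by multiplying on the right with elements of $L^l$. Thus the multiplication $\Lambda_\x \times_S L^l \to \Lambda^l_\x$ is an $L^0$-torsor, and
$$
\Av^{\Lambda^l_\x} \simeq \Av^{\Lambda_\x} \circ \Av^{L^l}.
$$
On $U(\sK)_\x$-invariant objects the right side is $\Av^{\Lambda_\x}$, for every $l$. Therefore $\Av^{\Lambda_\x}$ sends these objects to $U(\sA)_\x$-invariant ones, and it is the required right adjoint at $\x$. These adjoints commute with the structure functors, by \eqref{eqn:res} and the equality $\widetilde\Lambda^0 = \Lambda_\y$. So they pass to the limit.
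\end{proof}

\ssec{Conjugation}

\begin{lem} \label{lem:conj}
Let $g: Y \to Q(\KK)$, and suppose that $\phi = \Ad_g \circ h$, where $h$ is a $Y$-family of generically defined automorphisms of $U$. Let $c \in \CC^{U(\sK)}$ satisfy $g \cdot c_Y \simeq c_Y$ and $c_Y \in \CC(Y)^{\phi(\sK)}$. Then $g$ carries the arrow $(\Av^U c)_Y \to c_Y$ to an arrow isomorphic to $\Av^\phi(c_Y) \to c_Y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:approx}(b), these are the universal arrows to $c_Y$ from $\CC(Y)^{U(\sA)}$ and from $\CC(Y)^{\phi(\sA)}$. It suffices to show that $g$ identifies these two subcategories. Membership in either can be tested after fppf covers of $S$ and, by Lemma \ref{lem:approx}(a), after enlarging $\x$. So we need only look at the components for which $g$, $h$ and $h^{-1}$ are regular off $\Gamma_\x$. For those, $\phi$ is an isomorphism of $U(\sA)_\x$ onto $g\, U(\sA)_\x\, g^{-1}$.
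\end{proof}

Taking $\phi$ to be the inclusion and $h = \Ad_g^{-1}$, we get:

\begin{cor} \label{cor:stable}
If $c \in \CC$ is $Q$-stable and $H \subseteq Q$ normalizes $U$, then $\Av^U c$ is $H$-stable.
\end{cor}

\ssec{Fourier transform}

In this subsection $\x \in \Ran(S)$ is fixed and omitted from the notation.

\sssec{}

For a vector bundle $E$ of finite rank on a scheme, the Fourier transform is a monoidal equivalence $(\Dmod(E), \star) \simeq (\Dmod(E^\vee), \otimes)$, compatible with base change. It exchanges $*$-pushforward along a linear map with $!$-pullback along the dual map. It sends the constant sheaf, twisted by the exponential of a section $\chi$ of $E^\vee$, to the delta sheaf of $\chi$; we fix signs so that this holds. See \cite{KL} and \cite{Be2}.

\sssec{}

Let $V$ be a vector group. The quotient
$$
[V] := V(\sA)/V(\sK) = \varprojlim_l H^1(X_S, V \otimes \OO(-l\Gamma_\x))
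$$
is an inverse limit of vector bundles on $S$ along surjections. By Serre duality, its dual is the ind-vector bundle
$$
\ch_V := \varinjlim_l H^0(X_S, V^\vee \otimes \Omega_X(l\Gamma_\x)).
$$
The convolution category of $[V]$ is the limit of those of its finite rank quotients under $*$-pushforward. The Fourier transform therefore identifies it with $(\Dmod(\ch_V), \otimes)$.

If $V(\sA)$ acts on $\M$, then $[V]$ acts on $\M^{V(\sK)}$, which thus becomes a $\Dmod(\ch_V)$-module. For $Y$ over $S$, the category $\M^{V(\sK)} \otimes_{\Dmod(S)} \Dmod(Y)$ is likewise a module over $\Dmod(\ch_V \times_S Y)$. We denote these actions by $\otimes$.

\begin{lem} \label{lem:Fourier}
Let $W$ be a vector group, $\phi: W \to V$ a linear map over $X^\circ \times Y$, and $\chi: Y \to \ch_W$ a map over $S$. Set
$$
Z := \{ (\xi, y) \mid \xi \circ \phi_y = \chi(y) \} \subseteq \ch_V \times_S Y.
$$
On $\M^{V(\sK)} \otimes_{\Dmod(S)} \Dmod(Y)$, averaging over $W(\sA)$ against $\chi$ is the functor $\omega_Z \otimes -$, with counit induced by $\omega_Z \to \omega_{\ch_V \times_S Y}$.
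\end{lem}

\begin{proof}
The group $W(\sA)$ acts through $[W]$, onto which any sufficiently large pro-unipotent subgroup surjects. So the averaging functor is convolution with the direct image, along $[W] \to [V]$, of the constant sheaf twisted by $\chi$. The Fourier transform of this direct image is the $!$-pullback of the delta sheaf of $\chi$ along $\xi \mapsto \xi \circ \phi$. By base change, this is $\omega_Z$.
\end{proof}

\section{The coefficient functor} \label{sec:coeff}

\ssec{Definition}

\sssec{}

Let $\ch_\x := \ch_{N/[N,N],\x}$, and let $\ev: N(\sA)_\x \times_S \ch_\x \to \GG_a$ be the residue pairing. Set
$$
\E_\x := \CC_\x \otimes_{\Dmod(S)} \Dmod(\ch_\x), \qquad \E := \lim \E_\x,
$$
where $\E_\y \to \E_\x$ combines $\res$ with pullback along $\ch_\x \subseteq \ch_\y$. We let $N(\sA)_\x$ act on $\E_\x$ by its action on $\CC_\x$, twisted by the exponential of $\ev$.

The \emph{extended Whittaker category} $\Wh_{G,\ext}[\CC]$ is the full subcategory of $\E^{T(\KK)}$ whose objects have $N(\sA)_\x$-invariant components. In the main example it is denoted $\Wh(G,\ext)$.

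\sssec{} \label{sssec:coeff}

The twisted action satisfies (i) and (ii) of Section \ref{sssec:unital} for the group $N$, because a form that is regular off $\Gamma_\x$ has no residues elsewhere. So the proof of Lemma \ref{lem:approx} applies to $\E$. As $\ev$ vanishes on $N(\sK)$, we obtain a functor
$$
\coeff: \CC^{N(\sK)} \longrightarrow \E, \qquad \coeff(c)_\x = \Av^{N(\sA),\ev}(c_\x \boxtimes \omega_{\ch_\x}).
$$
The functor $\coeff_{G,\ext}$ is given by the same formula, with the $T(\KK)$-equivariant structure carried along.

\ssec{Reduction to a constant term}

\begin{prop} \label{prop:Plancherel}
{\rm (a)} If $c \in \CC$ is $Q$-stable, then $\coeff(\Av^{[N,N]} c) \to \coeff(c)$ is an isomorphism.

{\rm (b)} The functor $\coeff$ is fully faithful on $\CC^{N(\sK)} \cap \CC^{[N,N](\sA)}$.
\end{prop}

\begin{proof}
(a) The object $\Av^{[N,N]} c$ lies in $\CC^{N(\sK)}$ by Corollary \ref{cor:stable}. The pairing $\ev$ vanishes on the lattice of $[N,N]$. So averaging over this subgroup first does not change the twisted average over the lattice of $N$.

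(b) A limit of fully faithful functors is fully faithful, so we may fix $\x$. Put $V = N/[N,N]$ and $\M = (\CC_\x)^{[N,N](\sA)}$. We apply Lemma \ref{lem:Fourier} with $W = V$, $Y = \ch_V$, and with $\phi$ and $\chi$ the identity maps. Then $Z$ is the diagonal. Hence, on $\M^{V(\sK)}$, our functor is obtained by applying $\M^{V(\sK)} \otimes_{\Dmod(\ch_V)} -$ to
$$
\Delta_*: \Dmod(\ch_V) \longrightarrow \Dmod(\ch_V \times_S \ch_V).
$$
The adjunction $(\Delta_*, \Delta^!)$ is $\Dmod(\ch_V)$-linear, and its unit is invertible because $\Delta$ is a closed embedding. So the unit remains invertible after tensoring, and we get a fully faithful functor to $\M^{V(\sK)} \otimes_{\Dmod(S)} \Dmod(\ch_V)$. The latter is a full subcategory of $\E_\x$, since $\Dmod(\ch_V)$ is dualizable over $\Dmod(S)$.
\end{proof}

\section{Full faithfulness of the coefficient functor}

\ssec{Statement and overview}

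The theorems follow from Theorem \ref{thm:contractible} when $n = 1$, so we assume $n \geq 2$.

\sssec{}

For $2 \leq m \leq n$, let $P_m$ be the group of invertible $m \times m$ matrices with last row $(0, \ldots, 0, 1)$, placed in the upper left corner of $GL_n$. It embeds in $Q$ for both $GL_n$ and $PGL_n$, so we treat the two cases together. We have $P_m = GL_{m-1} \ltimes V_m$, where $V_m \simeq \GG_a^{m-1}$ is the $m$-th column of $N$.

Let $W_m \subset V_m$ be the hyperplane on which the $(m-1,m)$ entry vanishes, and set
$$
U_m := W_{m+1} W_{m+2} \cdots W_n.
$$
Thus $U_m$ consists of the matrices of $N$ whose $(i,j)$ entry, for $i<j$, vanishes unless $j > m$ and $i \leq j-2$. The group $P_m$ normalizes $U_m$, because it preserves the span of the first $j-2$ basis vectors for each $j > m$. Moreover,
$$
U_n = 1, \qquad U_{m-1} = W_m \ltimes U_m, \qquad U_2 = [N,N].
$$
The main point is the following proposition, proved in Section \ref{ssec:proof}.

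\begin{prop} \label{prop:key}
Let $3 \leq m \leq n$, and let $b, b' \in \CC$ be $P_m$-stable. Then the counit $\Av^{W_m} b \to b$ induces an isomorphism
$$
\Hom(b, b') \xrightarrow{\;\simeq\;} \Hom(\Av^{W_m} b, b').
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Section \ref{sssec:forget}, the forgetful functors $\CC^{Q(\KK)} \to \CC$ and $\Wh_{G,\ext}[\CC] \to \E$ are fully faithful. It is therefore enough to show that $\coeff$ is fully faithful on $Q$-stable objects.

Let $c, c'$ be $Q$-stable, and put $c_m := \Av^{U_m} c$. By Corollary \ref{cor:stable}, $c_m$ is $P_m$-stable. The lattice of $U_{m-1}$ is the semidirect product of those of $W_m$ and $U_m$, so $c_{m-1} \simeq \Av^{W_m} c_m$. Applying Proposition \ref{prop:key} to the pairs $(c_m, c')$, and then adjunction, we find
$$
\Hom(c,c') = \Hom(c_n, c') \simeq \Hom(c_{n-1}, c') \simeq \cdots \simeq \Hom(c_2, c') \simeq \Hom(\Av^{[N,N]} c, \Av^{[N,N]} c').
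$$
By naturality of the counit, the composite is the map induced by $\Av^{[N,N]}$. So this functor is fully faithful on $Q$-stable objects. By Proposition \ref{prop:Plancherel}, the same holds for $\coeff \simeq \coeff \circ \Av^{[N,N]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bun}]
Take $\CC = \Dmod(\Gr_G^\indep)$. The functor in question is the pullback $\Dmod(\Bun_G) \to \CC^{Q(\KK)}$, followed by the functor of Theorem \ref{thm:general}. The pullback is fully faithful by Theorem \ref{thm:contractible} and Section \ref{sssec:forget}.
\end{proof}

\ssec{A projective family of matrices}

Fix $m$, and write $r = m-1$, $V = V_m$, $W = W_m$.

\sssec{}

Choose a function $t \in A$ with a simple zero at some point of $X^\circ$, and set
$$
R := A[s]/(s^r - t).
$$
Let $\mu: R \to \Mat_r(A)$ be the regular representation in the basis $1, s, \ldots, s^{r-1}$. For any field extension $k'$ of $k$, Eisenstein's criterion shows that $R \otimes k'$ is a domain. So $\det \mu(w) \neq 0$ for every nonzero $w \in R \otimes k'$.

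Both $R$ and $A$ have countably infinite dimension over $k$. Choose an injective $k$-linear map $\lambda: R \to A$. Let $\PP := \PP(R)$ be the indscheme of $k$-lines in $R$, an increasing union of projective spaces. The formula
\begin{equation} \label{eqn:g}
g([w]) := \lambda(w)^{-1} \mu(w)
\end{equation}
is unchanged by rescaling $w$. It gives an invertible matrix on the open subset $\{\lambda(w) \det\mu(w) \neq 0\}$ of $X^\circ \times \PP$, which meets every fiber over $\PP$. It therefore defines a map $g: \PP \to GL_r(\KK) \subset P_m(\KK)$.

\begin{lem} \label{lem:incidence}
Fix $\x$. Let $p: \ch_V \times \PP \to \ch_V$ be the projection, and set
$$
Z := \{ (\xi, [w]) \mid \xi \circ \mu(w)|_W = 0 \} \subseteq \ch_V \times \PP, \qquad \F := \cone(\omega_Z \to \omega_{\ch_V \times \PP}).
$$
Then $p_* \F = 0$.
\end{lem}

\begin{proof}
A $\Dmod$-module vanishes if its $!$-fibers at all field-valued points do, as one sees from the underlying quasi-coherent complexes on smooth strata. A $k'$-point of $\ch_V$ gives a $V^\vee$-valued rational $1$-form $\xi$ on $X_{k'}$. The fiber of $Z$ over it is $\PP(R_\xi)$, where $R_\xi$ is the kernel of
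$$
R \otimes k' \longrightarrow W^\vee \otimes \Omega_{k'(X)/k'}, \qquad w \mapsto \xi \circ \mu(w)|_W.
$$
This is an $(A \otimes k')$-linear map from a free module of rank $r$ to a $k'(X)$-vector space of dimension $r-1$. Its kernel is nonzero and torsion-free, hence of infinite dimension over $k'$.

By base change and ind-properness, the fiber of $p_*\F$ is the cone of the map on homology
$$
C_*(\PP(R_\xi)) \longrightarrow C_*(\PP(R \otimes k')).
$$
A linear embedding of $\PP^a$ in a projective space induces an isomorphism on homology in degrees at most $2a$. Letting $a$ tend to infinity, we see that the cone is zero.
\end{proof}

\ssec{The proof of Proposition \ref{prop:key}} \label{ssec:proof}

Let $d := \cone(\Av^W b \to b)$. We must show that $\Hom(d, b') = 0$.

\sssec{}

Restriction to any $k$-point of $\PP$ shows that $\Hom(d,b')$ is a retract of $\Hom(d_\PP, b'_\PP)$. Since $\PP$ is ind-proper, the direct image $p_*: \CC(\PP) \to \CC$ is left adjoint to $c \mapsto c_\PP$. Using the autoequivalence $g$ and the isomorphism $g \cdot b'_\PP \simeq b'_\PP$, we obtain
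$$
\Hom(d_\PP, b'_\PP) \simeq \Hom(g \cdot d_\PP, \, b'_\PP) \simeq \Hom(p_*(g \cdot d_\PP), \, b').
$$
So it suffices to prove that $p_*(g \cdot d_\PP) = 0$.

\sssec{}

Locally on $\PP$, choose a generator $w$ of the tautological line, and consider the family of linear maps
$$
\phi := \mu(w)|_W : W \longrightarrow V.
$$
It is regular on $X^\circ$. Rescaling $w$ does not change the invariant subcategories, so $\Av^\phi$ is defined over all of $\PP$. The components of $b$ are $V(\sK)$-invariant, whence $b_\PP \in \CC(\PP)^{\phi(\sK)}$. By \eqref{eqn:g}, we have $\phi = \Ad_g \circ h$, where $h$ is multiplication by $\lambda(w)$. Lemma \ref{lem:conj} now gives
$$
g \cdot d_\PP \simeq \cone\big( \Av^\phi(b_\PP) \to b_\PP \big).
$$

Fix $\x$. By Lemma \ref{lem:Fourier}, with $\M = \CC_\x$, $Y = S \times \PP$ and $\chi = 0$, the image of this cone in $\CC_\x \otimes \Dmod(\PP)$ is $\F \otimes (b_\x \boxtimes \omega_\PP)$. Its direct image along $\PP$ is $(p_*\F) \otimes b_\x$, which vanishes by Lemma \ref{lem:incidence}. Thus every component of $p_*(g \cdot d_\PP)$ is zero. This proves Proposition \ref{prop:key}, and with it Theorems \ref{thm:Bun} and \ref{thm:general}. \qed

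\begin{thebibliography}{Ga2}

\bibitem[Ba]{Ba} J.~Barlev, \emph{D-modules on spaces of rational maps}, Compos. Math. \textbf{150} (2014); arXiv:1204.3469.

\bibitem[Be1]{Be1} D.~Beraldo, \emph{On the extended Whittaker category}, arXiv:1411.7982.

\bibitem[Be2]{Be2} D.~Beraldo, \emph{Loop group actions on categories and Whittaker invariants}, Adv. Math. \textbf{322} (2017); arXiv:1310.5127.

\bibitem[Ga1]{Ga} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. \textbf{191} (2013); arXiv:1108.1741.

\bibitem[Ga2]{Outline} D.~Gaitsgory, \emph{Outline of the proof of the geometric Langlands conjecture for $GL_2$}, Ast\'erisque \textbf{370} (2015); arXiv:1302.2506.

\bibitem[KL]{KL} N.~Katz and G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem[PS]{PS} I.~Piatetski-Shapiro, \emph{Euler subgroups}, in: Lie groups and their representations (Budapest, 1971), Halsted, New York, 1975.

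\bibitem[Sh]{Sh} J.~Shalika, \emph{The multiplicity one theorem for $GL_n$}, Ann. of Math. \textbf{100} (1974).

\end{thebibliography}

\end{document}
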